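\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\aD}{\mathrm{aD}}
\newcommand{\pD}{\mathrm{pD}}
\newcommand{\XpD}{\widehat{\mathrm{XpD}}_s}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tto}{\xrightarrow[t\to\infty]{}}

\title{Short Proofs of the Extrapolation Theorems for Polar Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
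Cl\'emen\c{c}on, Fern\'andes, Mozharovskyi and Sabourin introduced the polar depth to order multivariate extremes. We give short proofs of their main error bound, which concerns extrapolation with unknown margins, and of the tail limit theorem on which their method rests. After inversion in the unit sphere, the rank transformation moves all relevant observations by a uniformly small distance. This reduces the error bound to a Vapnik--Chervonenkis inequality for independent observations. We keep the original bias and deviation terms, drop one hypothesis and improve two constants by a factor of order $\sqrt d$. The tail limit holds uniformly away from the origin under regular variation in its weak form. Both printed statements need corrections, which we show to be necessary.
\end{abstract}

\section{Introduction}

Statistical depth, which goes back to Tukey \cite{Tukey}, orders the points of $\R^d$ from the center of a distribution outwards. Far from the data, an empirical depth is uninformative, and one has to extrapolate by means of extreme value theory \cite{ELL,HE}. The polar depth of \cite{CFMS} is designed for this purpose. Two theorems there justify the extrapolation. Theorem~4.1, announced in the abstract, identifies the limit of the depth in the tails. Theorem~5.1, which the authors call their main result, bounds the estimation error when the margins are unknown and must be standardized. We prove both.

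The second is the harder one, because ranks make the observations dependent and distort their angles by an amount that grows with the radius. Our main observation is that the inversion $\iota(y)=y/\|y\|^2$ removes this growth. For $y,y'\in(0,\infty)^d$,
\begin{equation}\label{eq:key}
\|\iota(y)-\iota(y')\|=\frac{\|y-y'\|}{\|y\|\,\|y'\|}\le\max_{j\le d}\Big|\frac1{y_j}-\frac1{y'_j}\Big|.
\end{equation}
The equality follows by expanding the squares. The inequality follows from $|y_j-y'_j|=y_jy'_j\,|1/y_j-1/y'_j|$ and $\sum_j(y_jy'_j)^2\le\|y\|^2\|y'\|^2$. On the Pareto scale, the right-hand side of \eqref{eq:key} is just the error of the marginal empirical distribution functions.

Neither theorem is true exactly as printed. In Theorem~4.1 of \cite{CFMS}, the smoothness hypothesis must bear on the limit measure; we give the exact condition. In Theorem~5.1, the empirical mass near the boundary of the orthant must be either discarded, as the original proof implicitly does, or added to the bound. A bracket is also misplaced in the simplified form of the deviation term. With these corrections, we obtain all the conclusions of both theorems.

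Section~\ref{sec:background} fixes notation and discusses the earlier proofs. Section~\ref{sec:tail} states the tail limit and Section~\ref{sec:standard} the error bound. Section~\ref{sec:conclusion} concludes. Appendix~\ref{app:proofs} contains the proofs. The counterexamples are in Appendix~\ref{app:counter}, which the proofs do not use.

\section{Background and Preliminaries}\label{sec:background}

Throughout, $d\ge2$, the norm is Euclidean, $\sphere$ is the unit sphere and $\theta(x)=x/\|x\|$. We put $\sphere_+=\sphere\cap[0,\infty)^d$ and $\sphere^a=\{w\in\sphere_+:\min_jw_j>a\}$ for $a\in\R$. The uniform probability on $\sphere_+$ is $\sigma_+$. For $u\ne0$, the halfspace $H_u=\{x:\ip xu\ge0\}$ has interior $H_u^\circ$. The random vector $X$ has law $P$ on $\R^d$.

\subsection{Statistical Depth}

For $x\neq0$, the angular depth relative to a finite measure $Q$ on $\sphere$ and the polar depth relative to a measure $\pi$ on $\R^d$ are
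\[
\aD(x;Q)=\inf_{u:\,x\in H_u}Q(H_u),\qquad
\pD(x;\pi)=\inf_{u:\,x\in H_u}\pi\{y\in H_u:\|y\|\ge\|x\|\}.
\]
The first depends on $x$ only through $\theta(x)$. If $Q_t$ is the law of $\theta(X)$ given $\|X\|\ge t$, the definition of conditional probability gives
\begin{equation}\label{eq:factor}
\pD(x;P)=\PP(\|X\|\ge\|x\|)\;\aD(x;Q_{\|x\|}).
\end{equation}

\subsection{Multivariate Extremes and Regular Variation}

Let $p_t=\PP(\|X\|>t)$. The law $P$ is regularly varying with index $\alpha>0$ and angular probability measure $\Phi$ if
\begin{equation}\label{eq:rv}
p_t^{-1}P(tA)\tto\nu_1(A),\qquad\text{where}\quad\nu_1\{\|x\|\ge s,\ \theta(x)\in\cdot\,\}=s^{-\alpha}\Phi(\cdot).
\end{equation}
Here and below, $A$ ranges over the Borel sets bounded away from $0$ whose boundary is null for the limit measure. In this case $Q_t\to\Phi$ weakly. The strong form of regular variation asks further that
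\begin{equation}\label{eq:srv}
t^\alpha P(tA)\tto\nu(A),
\end{equation}
where $\nu=a\nu_1$ and $a=\lim_t t^\alpha p_t\in(0,\infty)$.

\paragraph{Marginal standardization.}
When the marginal survival functions $p_j$ of $X$ are continuous, put $v(x)=(1/p_j(x_j))_{j\le d}$. Then $V=v(X)$ has unit Pareto margins; its law is denoted by $P_V$. The standard assumption is that
\begin{equation}\label{eq:stdrv}
tP_V(tA)\tto\mu(A),\qquad\text{where}\quad\mu\{\|y\|\ge1/r,\ \theta(y)\in\cdot\,\}=r\,\Phi_s(\cdot).
\end{equation}
The measure $\Phi_s$ lives on $\sphere_+$ and satisfies $\int w_j\,d\Phi_s(w)=1$ for each $j$, so that $\Phi_s(\sphere)\le d$.

\paragraph{Frequencies of rare events.}
Apart from textbook facts, we use only the following Vapnik--Chervonenkis (VC) inequality. It is due to \cite{GSC}, and the explicit constants are those of \cite[Theorem~A.1]{CJLSS}. Let $\xi_1,\dots,\xi_n$ be i.i.d., and let $\mathcal G$ be a class of VC dimension at most $m$ whose members all lie in one set of probability at most $\kappa k/n$. For $L>0$, with probability at least $1-e^{-L}$,
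\begin{equation}\label{eq:vc}
\sup_{G\in\mathcal G}\Big|\frac{\#\{i:\xi_i\in G\}}k-\frac nk\,\PP(\xi_1\in G)\Big|
\le R(\kappa,m):=\sqrt{\frac\kappa k}\,\big(60\sqrt m+2\sqrt L\big)+\frac{2L}{3k}.
\end{equation}
Our classes are semi-algebraic families, so measurability causes no difficulty.

\subsection{Earlier Proofs - Related Works}

In \cite{CFMS}, the tail limit is derived from Lemmas~B.1 and~B.2, from the uniform convergence theorem for slowly varying functions, and from Theorems~3 and~10 of Nagy and Laketa \cite{NL}. We argue directly. The semicontinuity argument of our Lemma~\ref{lem:weak} is a standard one for halfspace depths \cite{MV,NL}.

The original proof of the error bound goes through Propositions~5.1, A.1 and~A.2 and Lemmas~B.7 to~B.9 of \cite{CFMS}. For the analysis of ranks, it imports the main theorem of \cite{CJLSS}, together with a separate verification of the hypotheses of that theorem. We use none of these results. We do keep the marginal deviation event, the framing sets and the splitting into bias, fluctuation and framing gap of \cite{CJLSS}, since the bias term of the statement is defined through them. The framing method itself goes back to \cite{EHP}. Our last triangle inequality is that of \cite{CFMS}.

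Three arguments are replaced. First, inversion yields the framing, the VC dimension and the framing gap in a few lines each. The equality in \eqref{eq:key} is classical, but we have not seen it applied to ranks. Second, Fubini's theorem replaces the Gaussian and geodesic computations of spherical areas. Third, the marginal error is treated as a diagonal linear map, which permutes the halfspaces $H_u$. This is the idea behind the linear invariance of angular depth noted by Small \cite{Small}.

\section{Extrapolation under Regular Variation}\label{sec:tail}

Theorem~4.1 of \cite{CFMS} assumes that $P(\partial H_u)=0$ for all $u$. The results of \cite{NL} invoked in its proof require instead that $\Phi(\partial H_u)=0$ for all $u$. The latter property implies the following one.

\begin{assumption}[Open halfspaces give the same depth]\label{as:open}
For all $u,w\in\sphere$ with $w\in H_u$, we have $\Phi(H_u^\circ)\ge\aD(w;\Phi)$.
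\end{assumption}

\begin{theorem}[Tail limit of the polar depth]\label{thm:tail}
Under \eqref{eq:rv} and Assumption~\ref{as:open}, for every $\eps>0$,
\begin{equation}\label{eq:tail}
\sup_{\|x\|\ge\eps}\big|p_t^{-1}\pD(tx;P)-\pD(x;\nu_1)\big|\tto0.
\end{equation}
If \eqref{eq:srv} holds too, then also $\sup_{\|x\|\ge\eps}|t^\alpha\pD(tx;P)-\pD(x;\nu)|\to0$.
\end{theorem}

\begin{remark}[Comparison with the original statement]\label{rem:tail}
Without \eqref{eq:srv}, \cite{CFMS} asserts uniformity on compact sets only. No weaker condition on $\Phi$ would do, even for smooth $P$. Indeed, whenever $\Phi$ violates Assumption~\ref{as:open}, some absolutely continuous $P$ satisfying \eqref{eq:srv} has angular measure $\Phi$ and violates \eqref{eq:tail} at a fixed point $x$; see Appendix~\ref{app:c1}.
\end{remark}

\section{Standardized Polar Depth and Extrapolation}\label{sec:standard}

\subsection{The Standardized Framework}

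The target is now $\pD_s(x;P)=\pD(v(x);P_V)$.

\begin{assumption}[Interior support and bounded density]\label{as:std}
The margins of $X$ are continuous and \eqref{eq:stdrv} holds. For some $\tau\in(0,1)$ and $K<\infty$, the measure $\Phi_s$ is carried by $\sphere^\tau$ and satisfies $\Phi_s\le K\sigma_+$.
\end{assumption}

In the notation of \cite{CFMS}, $K=\|\phi_s\|_\infty\,\sigma_{d-1}(\sphere_+)$. Let $X_1,\dots,X_n$ be independent copies of $X$ and let $1\le k\le n$. With $N_{ij}=\#\{l:X_{lj}\ge X_{ij}\}$, the rescaled rank-transformed sample and the empirical angular measure are\footnote{We use the definition of \cite{CJLSS}, to which \cite{CFMS} refers. The factor $n/k$ printed before the sum in \cite{CFMS} should be $1/k$. The convention for ranks printed there amounts to $N_{ij}+1$ in place of $N_{ij}$, for which our proof is unchanged.}
\[
\hY_{ij}=\frac kn\cdot\frac{n+1}{N_{ij}},\qquad
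\hPhi(\cdot)=\frac1k\,\#\{i:\|\hY_i\|\ge1,\ \theta(\hY_i)\in\cdot\,\}.
\]
Let $\Psi$ be either $\hPhi$ or its restriction to $\sphere^\tau$. Given arbitrary estimators $\tilde p_j$ of the $p_j$, put
\[
\tilde v(x)=(1/\tilde p_j(x_j))_{j\le d},\qquad\XpD(x)=\|\tilde v(x)\|^{-1}\aD(\tilde v(x);\Psi).
\]

\paragraph{Bias and deviation terms.}
The following quantities are those of \cite{CFMS}, with the definitions borrowed there from \cite{CJLSS} written out. Fix $\delta\in(0,1)$, take $L=\log((d+1)/\delta)$ in \eqref{eq:vc}, and for a parameter $\rho>0$ set
\[
\Delta_1=R(1/\rho,1),\qquad\Delta_2=4(\Delta_1+1/k).
\]
Of the conditions attached to these parameters in \cite{CJLSS}, we need only
\begin{equation}\label{eq:side}
\Delta_2<1\qquad\text{and}\qquad1/\rho-\Delta_1\ge1/\tau.
\end{equation}
For $\rho=\tau/2$, the first implies the second. For $u\in\sphere$, the framing sets are
\begin{align*}
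A_u^\pm(\eps)&=\{w\in\sphere^{\tau\mp\eps}:\ip wu\ge\mp\sqrt d\,\eps\},\\
\Gamma_u^\pm&=\{y:\|y\|\ge1/(1\pm\Delta_2),\ \theta(y)\in A_u^\pm(3\Delta_1\|y\|)\}.
\end{align*}
Let $m$ be the VC dimension of the family of all $\Gamma_u^\pm$, and let
\[
c=\sup_{u\in\sphere,\ \eps>0}\eps^{-1}\Phi_s\big(A_u^+(\eps)\setminus A_u^-(\eps)\big).
\]
This is the constant $c(d)$ of \cite{CFMS}. The restriction $\eps<1$ made there has no effect, since the set difference contains $\sphere^\tau$ once $\eps\ge d^{-1/2}$. Finally,
\begin{align*}
B(k,n)&=\sup_{u\in\sphere,\ \pm}\big|\tfrac nkP_V(\tfrac nk\Gamma_u^\pm)-\mu(\Gamma_u^\pm)\big|,\\
B_1(t)&=\sup_{y\ne0,\ \|y\|\ge t}\big|\,\|y\|\,\pD(y;P_V)-\aD(y;\Phi_s)\big|,\\
D(k,\delta)&=R\big(d^{3/2}(1+\Delta_2),m\big)+2d\Delta_2+3c\Delta_1\Big(1+\log_+\frac d{3c\Delta_1}\Big).
\end{align*}
The last line is the deviation term of \cite[Theorem~3.1]{CJLSS}. That theorem also assumes $3c\Delta_1<1$, in which case $\log_+$ is the plain logarithm.

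\subsection{Statistical Inference}

\begin{theorem}[Error bound for the standardized depth]\label{thm:main}
Suppose that Assumption~\ref{as:std} and \eqref{eq:side} hold. Let $h\in(0,1)$ and $\Omega\subset\R^d$ be such that
$\max_j\sup_{x\in\Omega}|\tilde p_j(x_j)/p_j(x_j)-1|\le h$ with probability at least $1-\delta'$. Then, with probability at least $1-\delta-\delta'$, for all $t\ge0$,
\begin{multline}\label{eq:main}
\sup_{x\in\Omega,\ \|\tilde v(x)\|\ge t}\|\tilde v(x)\|\,\big|\XpD(x)-\pD_s(x;P)\big|
\le D(k,\delta)+B(k,n)+\Psi(\sphere\setminus\sphere^\tau)\\
+dKh+\frac h{1-h}\,\Phi_s(\sphere)+\frac{B_1((1-h)t)}{1-h}.
\end{multline}
Moreover, $m\le2d+3$, $c\le5d^{3/2}K$, and $B_1(t)\to0$ as $t\to\infty$. For $\rho\ge\tau/2$ and a universal constant $C$,
\begin{equation}\label{eq:D}
D(k,\delta)\le\frac{CL}{\sqrt k}\Big((d+1)^{5/4}+\tau^{-1/2}\big(d+c+c\log_+(dk/c)\big)\Big).
\end{equation}
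\end{theorem}

\begin{remark}[Improvements]
Theorem~5.1 of \cite{CFMS} also requires $h<1/8$ and a uniform form of regular variation (Assumption~5.1 there). It has $\frac{64\sqrt2}{3\pi}d^{3/2}Kh/(1-h)$ in place of $dKh$. Its bound on $c$ exceeds $\frac{32\sqrt2}{3\pi}d^2K$, which is larger than $5d^{3/2}K$ for every $d\ge2$.
\end{remark}

\begin{remark}[Corrections]\label{rem:corr}
The term $\Psi(\sphere\setminus\sphere^\tau)$ is absent from \cite{CFMS}. The proof given there replaces $\hPhi(H_u)$ by $\hPhi(H_u\cap\sphere^\tau)$, so it treats the restricted measure, for which this term is zero. For $\Psi=\hPhi$ the term is observable, and the bound is false without it; see Appendix~\ref{app:c2}.

Also, the counterpart of \eqref{eq:D} in \cite{CFMS} has $c\log(d/c)+\log k$ where the theorem it quotes gives $c\,(\log(d/c)+\log k)$. The printed expression cannot be right, since it makes the upper bound negative for large $c$.
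\end{remark}

\section{Conclusion}\label{sec:conclusion}

Inversion turns polar regions into half-balls, the Pareto radius into a uniform one, and the rank transformation into a small displacement. In these coordinates, the error bound follows from a VC inequality for intervals and halfspaces and from one volume estimate. The tail limit needs only the portmanteau theorem and the monotonicity of the radial survival function.

\begin{thebibliography}{99}
\bibitem{CFMS} S.~Cl\'emen\c{c}on, C.~Fern\'andes, P.~Mozharovskyi and A.~Sabourin. Polar depth for potentially heavy-tailed data. arXiv:2606.00343, 2026.
\bibitem{CJLSS} S.~Cl\'emen\c{c}on, H.~Jalalzai, S.~Lhaut, A.~Sabourin and J.~Segers. Concentration bounds for the empirical angular measure with statistical learning applications. \emph{Bernoulli}, 29(4):2797--2827, 2023. arXiv:2104.03966.
\bibitem{EHP} J.~H.~J. Einmahl, L.~de Haan and V.~I. Piterbarg. Nonparametric estimation of the spectral measure of an extreme value distribution. \emph{Ann. Statist.}, 29(5):1401--1423, 2001.
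\bibitem{ELL} J.~H.~J. Einmahl, J.~Li and R.~Y. Liu. Bridging centrality and extremity: refining empirical data depth using extreme value statistics. \emph{Ann. Statist.}, 43(6):2738--2765, 2015.
\bibitem{GSC} N.~Goix, A.~Sabourin and S.~Cl\'emen\c{c}on. Learning the dependence structure of rare events: a non-asymptotic study. In \emph{Proceedings of COLT}, 2015. arXiv:1505.06298.
\bibitem{HE} Y.~He and J.~H.~J. Einmahl. Estimation of extreme depth-based quantile regions. \emph{J. R. Stat. Soc. Ser. B}, 79(2):449--461, 2017.
\bibitem{MV} I.~Mizera and M.~Volauf. Continuity of halfspace depth contours and maximum depth estimators: diagnostics of depth-related methods. \emph{J. Multivariate Anal.}, 83:365--388, 2002.
\bibitem{NL} S.~Nagy and P.~Laketa. Theoretical properties of angular halfspace depth. \emph{Bernoulli}, 31(2):1007--1031, 2025.
\bibitem{Small} C.~G. Small. Measures of centrality for multivariate and directional distributions. \emph{Canad. J. Statist.}, 15:31--39, 1987.
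\bibitem{Tukey} J.~W. Tukey. Mathematics and the picturing of data. In \emph{Proceedings of the International Congress of Mathematicians}, volume~2, pages 523--531, 1975.
\end{thebibliography}

\appendix

\section{Proofs and Intermediate Results}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:tail}}

\begin{lemma}[Convergence of angular depths]\label{lem:weak}
If probability measures $Q_t$ on $\sphere$ converge weakly to a measure $\Phi$ satisfying Assumption~\ref{as:open}, then $\aD(\cdot\,;Q_t)\to\aD(\cdot\,;\Phi)$ uniformly.
\end{lemma}

\begin{proof}
Let $\Phi_l\to\Phi$ weakly and $w_l\to w$ in $\sphere$. If $u_l\to u\in\sphere$, the law of $\ip\cdot{u_l}$ under $\Phi_l$ converges to that of $\ip\cdot u$ under $\Phi$. By the portmanteau theorem,
\[
\Phi(H_u^\circ)\le\liminf_l\Phi_l(H_{u_l})\le\limsup_l\Phi_l(H_{u_l})\le\Phi(H_u).
\]
Given $u$ with $w\in H_u$, take $u_l=u+\|w_l-w\|\,w_l$, so that $w_l\in H_{u_l}$. The last inequality then shows that $\limsup_l\aD(w_l;\Phi_l)\le\aD(w;\Phi)$. Next, take unit vectors $u_l$ attaining $\aD(w_l;\Phi_l)$ to within $1/l$. Every limit point $u$ satisfies $w\in H_u$, so the first inequality and Assumption~\ref{as:open} give $\liminf_l\aD(w_l;\Phi_l)\ge\aD(w;\Phi)$.

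Applying this to $\Phi_l=Q_{t_l}$ with $t_l\to\infty$, and to $\Phi_l=\Phi$, we get $\aD(w_l;Q_{t_l})-\aD(w_l;\Phi)\to0$. Compactness of $\sphere$ concludes.
\end{proof}

By \eqref{eq:factor} and \eqref{eq:rv}, with $g_t(s)=\PP(\|X\|\ge ts)/p_t$,
\[
p_t^{-1}\pD(tx;P)=g_t(\|x\|)\,\aD(x;Q_{t\|x\|}),\qquad\pD(x;\nu_1)=\|x\|^{-\alpha}\aD(x;\Phi).
\]
The supremum in \eqref{eq:tail} is therefore at most
\[
\sup_{s\ge\eps}|g_t(s)-s^{-\alpha}|+\eps^{-\alpha}\sup_{r\ge t\eps,\ w\in\sphere}|\aD(w;Q_r)-\aD(w;\Phi)|.
\]
The $g_t$ are nonnegative and nonincreasing, and they converge pointwise to a continuous function vanishing at infinity. Hence the first term tends to $0$, by P\'olya's theorem. The second tends to $0$ by Lemma~\ref{lem:weak}. Under \eqref{eq:srv}, multiply by $t^\alpha p_t\to a$ and use $\pD(x;\nu_1)\le\eps^{-\alpha}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\noindent{\bf Intermediate results.} The first result deals with ranks and the second with spherical areas.

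\begin{proposition}[Empirical mass of halfspaces]\label{prop:rank}
We have $m\le2d+3$ and, with probability at least $1-\delta$,
\[
\sup_{u\in\sphere}|\hPhi(H_u\cap\sphere^\tau)-\Phi_s(H_u)|\le D(k,\delta)+B(k,n).
\]
\end{proposition}

\begin{proof}
\emph{Margins.} Put $Y_i=(k/n)\,v(X_i)$ and $G_j(s)=k^{-1}\#\{i:1/Y_{ij}\le s\}$. Each $1/Y_{ij}$ is uniform on $[0,n/k]$. By \eqref{eq:vc} for the intervals $[0,s]$, outside an event of probability at most $d\delta/(d+1)$,
\[
|G_j(s)-s|\le\Delta_1\qquad\text{for all }j\text{ and }0\le s\le\min(1/\rho,n/k).
\]
Almost surely $G_j(1/Y_{ij})=N_{ij}/k$, which is within $1/k$ of $1/\hY_{ij}$. If $1/Y_{ij}>1/\rho$, then $Y_{ij}<\tau$, and \eqref{eq:side} gives
\[
1/\hY_{ij}\ge G_j(1/Y_{ij})-1/k\ge G_j(1/\rho)\ge1/\rho-\Delta_1\ge1/\tau.
\]
Consequently,
\begin{equation}\label{eq:marg}
\max(Y_{ij},\hY_{ij})>\tau\quad\Longrightarrow\quad|1/Y_{ij}-1/\hY_{ij}|\le\eta:=\Delta_1+1/k.
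\end{equation}

\emph{Inversion.} Let $\mathcal C_u=\{y:\|y\|\ge1,\ \theta(y)\in H_u\cap\sphere^\tau\}$ and $f(z)=\min_jz_j-\tau\|z\|$. For $y\ne0$ in $[0,\infty)^d$ and $z=\iota(y)$, the definitions read
\begin{equation}\label{eq:inv}
\begin{aligned}
y\in\mathcal C_u&\iff\|z\|\le1,&f(z)&>0,&\ip zu&\ge0;\\
y\in\Gamma_u^\pm&\iff\|z\|\le1\pm\Delta_2,&f(z)&>\mp3\Delta_1,&\ip zu&\ge\mp3\sqrt d\,\Delta_1.
\end{aligned}
\end{equation}
In particular $\Gamma_u^-\subset\mathcal C_u\subset\Gamma_u^+$. Every coordinate of a point of $\mathcal C_u$ exceeds $\tau$. So if $Y_i$ or $\hY_i$ lies in $\mathcal C_u$, then \eqref{eq:key} and \eqref{eq:marg} give $\|\iota(Y_i)-\iota(\hY_i)\|\le\eta$. The three functions of $z$ in \eqref{eq:inv} are $2$-Lipschitz, and $2\eta\le\min(\Delta_2,3\Delta_1)$ because $\Delta_1\ge2/k$. Hence
\[
Y_i\in\Gamma_u^-\ \Longrightarrow\ \hY_i\in\mathcal C_u\ \Longrightarrow\ Y_i\in\Gamma_u^+.
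\]
Write $M=k^{-1}\sum_i\delta_{Y_i}$. Then $\hPhi(H_u\cap\sphere^\tau)$ lies between $M(\Gamma_u^-)$ and $M(\Gamma_u^+)$, while $\Phi_s(H_u)=\mu(\mathcal C_u)$ lies between $\mu(\Gamma_u^-)$ and $\mu(\Gamma_u^+)$. Therefore
\begin{equation}\label{eq:sandwich}
|\hPhi(H_u\cap\sphere^\tau)-\Phi_s(H_u)|\le\max_\pm|M(\Gamma_u^\pm)-\mu(\Gamma_u^\pm)|+\mu(\Gamma_u^+\setminus\Gamma_u^-).
\end{equation}

\emph{The first term.} For each sign, \eqref{eq:inv} shows that $\iota(\Gamma_u^\pm)$ is a fixed set intersected with an affine halfspace. Each of the two families thus has VC dimension at most $d+1$, and Sauer's lemma gives $m\le2d+3$ for their union. Every point of $\Gamma_u^\pm$ has a coordinate at least $d^{-1/2}(1+\Delta_2)^{-1}$, and $Y_1$ has such a coordinate with probability at most $d^{3/2}(1+\Delta_2)k/n$. By \eqref{eq:vc}, outside an event of probability at most $\delta/(d+1)$, the first term on the right of \eqref{eq:sandwich} is at most $R(d^{3/2}(1+\Delta_2),m)+B(k,n)$ for all $u$.

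\emph{The second term.} By \eqref{eq:stdrv}, inversion sends $\mu$ to $\mathrm dr\otimes\Phi_s$ in polar coordinates. The radii with $|r-1|\le\Delta_2$ contribute at most $2d\Delta_2$. By the definition of $c$, the smaller radii contribute at most
\[
\int_0^1\min\Big(d,\frac{3c\Delta_1}r\Big)\,\mathrm dr\le3c\Delta_1\Big(1+\log_+\frac d{3c\Delta_1}\Big).\qedhere
\]
\end{proof}

\begin{lemma}[Spherical slices]\label{lem:slice}
For $u\in\sphere$ and $\beta>0$, we have $\Phi_s\{w:0\le\ip wu\le\beta\}\le dK\beta$. Moreover, $c\le5d^{3/2}K$.
\end{lemma}

\begin{proof}
Let $b_d$ be the volume of the part of the unit ball in $[0,\infty)^d$. The ratio $W_d=b_d/b_{d-1}$ is the Wallis integral $\int_0^{\pi/2}\cos^d$, so $W_d^2\ge W_dW_{d+1}=\pi/(2d+2)\ge1/d$. For a Borel set $A\subset\sphere_+$, the cone $(0,1]\cdot A$ has volume $b_d\,\sigma_+(A)$. If all lines parallel to some coordinate axis meet this cone in length at most $\ell$, Fubini's theorem gives
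\[
\Phi_s(A)\le K\sigma_+(A)\le K\ell\,b_{d-1}/b_d\le K\ell\sqrt d.
\]
The cone over the slice in the statement lies in $\{0\le\ip xu\le\beta\}$. An axis with $|u_j|\ge d^{-1/2}$ gives $\ell=\beta\sqrt d$, which proves the first claim.

Up to a $\Phi_s$-null set, $A_u^+(\eps)\setminus A_u^-(\eps)$ is covered by two such slices with $\beta=\sqrt d\,\eps$ and by the $d$ bands $\{w\in\sphere_+:\tau<w_j\le\min(\tau+\eps,2^{-1/2})\}$. Here we use $\min_jw_j\le2^{-1/2}$. On the cone over the $j$th band, $x_j=g(w_j)\|x'\|$, where $w=\theta(x)$, $x'$ omits the $j$th coordinate, and $g(s)=s/\sqrt{1-s^2}$. Since $\|x'\|\le1$ and $g'\le3$ on $[0,2^{-1/2}]$, we may take $\ell=3\eps$. The total mass is at most $(2+3)\,d^{3/2}K\eps$.
\end{proof}

\noindent{\bf Main argument.} We work on the intersection of the events of the theorem's hypothesis and of Proposition~\ref{prop:rank}. Fix $x\in\Omega$ with $\|\tilde v(x)\|\ge t$, and write $v=v(x)$, $\tilde v=\tilde v(x)$ and $q=\|\tilde v\|/\|v\|$. The signed error $\|\tilde v\|\,(\XpD(x)-\pD_s(x;P))$ equals
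\begin{multline*}
\big[\aD(\tilde v;\Psi)-\aD(\tilde v;\Phi_s)\big]+\big[\aD(\tilde v;\Phi_s)-\aD(v;\Phi_s)\big]\\
+(1-q)\,\aD(v;\Phi_s)+q\big[\aD(v;\Phi_s)-\|v\|\,\pD(v;P_V)\big].
\end{multline*}
We bound the four terms in absolute value. The first is at most $\sup_u|\Psi(H_u)-\Phi_s(H_u)|$, hence at most $D(k,\delta)+B(k,n)+\Psi(\sphere\setminus\sphere^\tau)$.

For the second, note that $v=\Lambda\tilde v$, where $\Lambda$ is diagonal with entries in $[1-h,1+h]$. Thus $H_u\mapsto H_{\Lambda u}$ is a bijection from the halfspaces containing $v$ onto those containing $\tilde v$. For $u\in\sphere$ we have $\|\Lambda u-u\|\le h$. On the sphere, $H_u\setminus H_{\Lambda u}$ therefore lies in $\{0\le\ip wu\le h\}$, and $H_{\Lambda u}\setminus H_u$ lies in $\{0\le\ip w{-u}\le h\}$. Lemma~\ref{lem:slice} gives $|\Phi_s(H_u)-\Phi_s(H_{\Lambda u})|\le dKh$, so the second term is at most $dKh$.

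Since $1-h\le1/q\le1+h$, the third term is at most $\Phi_s(\sphere)\,h/(1-h)$ and the fourth at most $B_1((1-h)t)/(1-h)$. This proves \eqref{eq:main}.

The measure $\Phi_s/\Phi_s(\sphere)$ has a density, so it satisfies Assumption~\ref{as:open}. As $r\,\PP(\|V\|\ge r)\to\Phi_s(\sphere)$, Lemma~\ref{lem:weak} and \eqref{eq:factor}, applied to $V$, give $B_1(t)\to0$. Finally, \eqref{eq:D} follows from the definition of $D(k,\delta)$, using $L\ge1$, $m\le2d+3$, $\Delta_2<1$ and $1/k\le\Delta_1\le90L/\sqrt{k\tau}$. \qed

\section{Necessity of the Corrections}\label{app:counter}

\subsection{Counterexample for Remark~\ref{rem:tail}}\label{app:c1}

Suppose that $u,w\in\sphere$, $w\in H_u$ and $\Phi(H_u^\circ)<\aD(w;\Phi)$. This happens, for instance, when $\Phi=\delta_w$ and $u\perp w$. Let $X=T\Theta+Z$ with $T,\Theta,Z$ independent, where $T$ is Pareto with index $\alpha$, $\Theta\sim\Phi$, and $Z$ is uniform on the ball of radius $1$ centered at $-2u$.

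Then $P$ has a density. Since $\|Z\|\le3$, it satisfies \eqref{eq:srv} with $a=1$ and angular measure $\Phi$. Since $\ip Zu<0$, the event $X\in H_u$ forces $\Theta\in H_u^\circ$. Thus, for $t\ge4$,
\[
p_t^{-1}\pD(tw;P)\le p_t^{-1}(t-3)^{-\alpha}\,\Phi(H_u^\circ)\tto\Phi(H_u^\circ)<\pD(w;\nu_1).
\]

\subsection{Counterexample for Remark~\ref{rem:corr}}\label{app:c2}

Take $d=2$ and $\tau=1/4$. Let $\Phi_s$ be the multiple of arc length on $\sphere^\tau$ with $\int w_j\,d\Phi_s=1$, and define $\mu$ by \eqref{eq:stdrv}. The margins of the restriction of $\mu$ to $\{\|y\|>4\}$ are dominated by the unit Pareto law and agree with it on $(4,\infty)$. Adding a suitable measure on $[1,4]^2$ therefore gives a law $P^0$ with unit Pareto margins.

Let $I=[0.75,0.8]$, $I'=100I$ and $J=[0.45,0.5]$. Write $U_A$ for the uniform law on $A$, and set
\[
\Sigma=(U_{I\times I}-U_{I'\times I'})+(U_{I'\times J}+U_{J\times I'})-(U_{I\times J}+U_{J\times I}).
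\]
The margins of $\Sigma$ vanish, and the density of $\mu$ is bounded below on the three rectangles carrying a minus sign. So $P=P^0+(\eps/100)\,\Sigma(\cdot/100)$ is a law with unit Pareto margins for some $\eps>0$. It equals $\mu$ outside a bounded set. Hence it satisfies all the hypotheses of \cite[Theorem~5.1]{CFMS}, and $B_1(t)=0$ for large $t$.

Take $n=100k$, $\rho=\tau/2$, $\delta=\delta'=1/4$ and $\tilde p_j=p_j$, so that $h$ may be as small as we wish. As $k\to\infty$, the quantities $\Delta_1$, $\Delta_2$ and $D(k,\delta)$ tend to $0$. The framing sets eventually miss the last four rectangles, since two lie outside the closed cone over $\sphere^\tau$ and two lie inside the open unit ball. The two squares have the same angular law, and on each of them $\Gamma_u^\pm$ agrees with $H_u$ outside a strip of vanishing width. Therefore $B(k,n)=\eps\sup_{u,\pm}|\Sigma(\Gamma_u^\pm)|\to0$. Without its boundary term, \eqref{eq:main} would thus bound the error by $\eps/4$ with probability at least $1/2$, for small $h$ and large $k$ and $t$.

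However, each of $I'\times J$ and $J\times I'$ contains $(\eps+o_\PP(1))k$ of the points $Y_i$. On the event constructed in the proof of Proposition~\ref{prop:rank}, \eqref{eq:marg} shows that the corresponding $\hY_i$ are uniformly close to them, so $\hPhi$ counts them outside $\sphere^\tau$. Every $H_u$ containing $x=(s,s)$, $s>0$, contains one of these two groups entirely. With Proposition~\ref{prop:rank}, this gives, for large $s$ and with probability at least $3/4-o(1)$,
\[
\aD(x;\hPhi)\ge\aD(x;\Phi_s)+\eps/2=\|x\|\,\pD_s(x;P)+\eps/2.
\]
For $\Psi=\hPhi$, this contradicts the bound $\eps/4$.

\end{document}
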